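\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usetikzlibrary{arrows.meta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}

\title{\'Ad\'am's conjecture on directed cycles\\ in oriented graphs and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1963, \'Ad\'am conjectured that every digraph containing a directed cycle has an arc whose reversal decreases the number of directed cycles. Counterexamples with parallel arcs were found in the 1980s, leaving the conjecture open for simple digraphs, and even for tournaments. We disprove it for oriented graphs in a strong form. There are $n$-vertex oriented graphs of linear minimum semidegree in which reversing any non-empty set of at most $n/200$ arcs increases the number of directed cycles by a constant factor. The bound $n/200$ is best possible up to the constant. In the other direction, we prove the conjecture for all large dense expanding oriented graphs. In particular, it holds for all large regular tournaments and for almost all tournaments.
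\end{abstract}

\section{Introduction}

One of the oldest extremal questions about digraphs is how the number of directed cycles depends on the orientation of a graph. For tournaments, the maximum is by now well understood. Kendall and Babington Smith \cite{KS} determined the maximum number of directed triangles in 1940. For a fixed length $\ell$, the asymptotic maximum was found by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} when $4\nmid\ell$, and by Fang and Huang \cite{FH} when $4\mid\ell$. Very recently, Divoux and Wang \cite{DW} settled the case of Hamilton cycles, proving a conjecture of Wormald \cite{Wormald}.

Much less is known about the effect of reversing a single arc, although this operation is the natural tool for exact problems such as the one raised in \cite{FH}. The basic problem here was posed by \'Ad\'am \cite{Adam} in 1963. It asks whether the acyclic orientations are the only local minima of the number of directed cycles.

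\begin{conjecture}[\'Ad\'am]\label{conj}
Every digraph with at least one directed cycle has an arc whose reversal decreases the total number of directed cycles.
\end{conjecture}

If parallel arcs are allowed, the conjecture is false, as shown by Grinberg \cite{Grinberg}, Jir\'asek \cite{J87} and Thomassen \cite{Thomassen}; see also \cite{J05}. Thomassen takes a digraph in which reversing any arc creates a longer cycle, and replaces every arc by many parallel copies. One cannot make such an example simple by subdividing arcs, because reversing an arc at a subdivision vertex destroys cycles and creates none. Reid \cite{Reid} and Jir\'asek \cite{J92} verified the conjecture for some special classes of tournaments and simple digraphs. To our knowledge, it has remained open for simple digraphs, and even for tournaments; see \cite{BJG}.

Our main result disproves Conjecture \ref{conj} for \textit{oriented graphs}, that is, digraphs with no loops, parallel arcs or $2$-cycles. We write $c(D)$ for the number of directed cycles of $D$, and $D^R$ for the digraph obtained by reversing a set $R$ of arcs. The \textit{minimum semidegree} is the least of all in-degrees and out-degrees.

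\begin{theorem}\label{thm_main}
For infinitely many $n$, there is a strongly connected bipartite oriented graph $D$ on $n$ vertices, with minimum semidegree at least $n/18$, such that
\[
c(D^R)\ge 1.02\cdot c(D)
\]
for every non-empty set $R$ of at most $n/200$ arcs.
\end{theorem}

The bound on $|R|$ is best possible up to the constant. Indeed, in any oriented graph, a vertex on a cycle can be turned into a source or a sink by reversing fewer than $n/2$ arcs, and this decreases the number of cycles.

The graphs in Theorem \ref{thm_main} are dense, but they have a small vertex cut. Our second result shows that some failure of expansion is necessary. For vertex sets $X,Y$, not necessarily disjoint, let $e(X,Y)$ be the number of arcs with tail in $X$ and head in $Y$. Call an $n$-vertex oriented graph an \textit{$\eta$-expander} if
\begin{equation}\label{eq_exp}
e(X,Y)\ge \eta n\cdot\min(|X|,|Y|)\qquad\text{whenever}\qquad |X|+|Y|\ge(1-\eta)n.
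\end{equation}
This is a variant of the robust expansion of K\"uhn, Osthus and Treglown \cite{KOT}.

\begin{theorem}\label{thm_exp}
For every $\eta>0$, every sufficiently large $\eta$-expander has an arc whose reversal decreases the number of directed cycles.
\end{theorem}

\begin{corollary}\label{cor_tour}
Let $\varepsilon>0$ and let $n$ be sufficiently large. Then Conjecture \ref{conj} holds for every $n$-vertex tournament in which at least $\varepsilon|X|(n-|X|)$ arcs leave each vertex set $X$. In particular, it holds for every $n$-vertex tournament of minimum semidegree at least $(1/4+\varepsilon)n$.
\end{corollary}

This covers all large regular tournaments and almost all tournaments. We do not settle the conjecture for all tournaments.

In a regular tournament, the numbers of cycles created and destroyed by a reversal agree up to a factor $1+O(1/n)$, so Theorem \ref{thm_exp} requires a precise count. As in \cite{GKLV,FH}, we view a suitably normalized adjacency matrix as a perturbation of the all-one matrix $J$. Let $\|\cdot\|$ be the operator norm. For $L\ge1$ and $0<\rho<1$, call a complex $n\times n$ matrix $C$ \textit{$(L,\rho)$-bounded} if $\|C\|\le\rho n$, and every entry, every row sum, every column sum, and the sum of all entries of $C$ has absolute value at most $L$. For such a matrix, put
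\[
\Delta(C)=\det\Big(I-\frac{CC^T}{n^2}\Big)^{-1/2},\qquad
\Gamma(C)=\det\Big(I-\frac Cn\Big)\Delta(C),
\]
where the square root is defined through $\log\det(I-X)=-\sum_{t\ge1}\Tr[X^t]/t$. Given a matrix $W$, the \textit{weight} of a path or cycle in the complete digraph on $[n]$ is the product of $W_{uv}$ over its arcs $uv$.

\begin{theorem}\label{thm_paths}
For all $L$ and $\rho$ there is a constant $K$ with the following property. Let $C$ be $(L,\rho)$-bounded, let $U\subset[n]$ have size $n-r$, and let $u,v\in U$ be distinct. Let $h_U(u,v)$ be the total weight, with respect to $W=J+C$, of the paths from $u$ to $v$ with vertex set $U$. Then
\[
\left|\frac{h_U(u,v)}{(|U|-2)!}-\Gamma(C)\right|\le\frac{K^{r+1}}{n}.
\]
\end{theorem}

We claim no novelty for the main term. The factor $\Delta$ is McCullagh's approximation to the permanent \cite{McCullagh}, and for the carousel tournament $\Gamma$ tends to the constant $\cosh 1/\cos 1$ of \cite{DW,Wormald}. We give a full proof because we need the error term $O(1/n)$, and need it for complex matrices, so that the estimate can be differentiated.

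\section{Proof of Theorem \ref{thm_main}}

Let $k$ be a large integer. All indices in this section lie in $\mathbb Z/3\mathbb Z$. Take three \textit{terminals} $t_0,t_1,t_2$, six sets $A_i',B_i'$ of size $k$, and six sets $X_i,Y_i$ of size $2k$, all pairwise disjoint. Put $A_i=A_i'\cup\{t_i\}$ and $B_i=B_i'\cup\{t_i\}$. The oriented graph $D$ consists of all arcs
\[
A_i\to X_i\to A_{i+1}\qquad\text{and}\qquad B_i\to Y_i\to B_{i-1}.
\]
It has $n=18k+3$ vertices and minimum semidegree $k+1$, and it is strongly connected. We call the vertices of the sets $X_i,Y_i$ \textit{connectors}, and the others \textit{core vertices}. Every arc joins a connector and a core vertex, so $D$ is bipartite. Shifting all indices by one is a symmetry of $D$, and so is exchanging $A_i,X_i$ with $B_{-i},Y_{-i}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=8mm,inner sep=0pt},
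 e/.style={-{Stealth[length=2mm]}}]
\foreach \i/\l in {0/A_0,1/X_0,2/A_1,3/X_1,4/A_2,5/X_2}
  \node[v] (a\i) at ({90-60*\i}:1.5cm) {$\l$};
\begin{scope}[xshift=5cm]
\foreach \i/\l in {0/B_0,1/Y_1,2/B_1,3/Y_2,4/B_2,5/Y_0}
  \node[v] (b\i) at ({90-60*\i}:1.5cm) {$\l$};
\end{scope}
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/0}
  {\draw[e] (a\i)--(a\j); \draw[e] (b\j)--(b\i);}
\end{tikzpicture}
\caption{The oriented graph $D$. The sets $A_i$ and $B_i$ share the single vertex $t_i$.}
\end{figure}

As in \cite{Thomassen}, the point is that every reversal creates longer cycles. No cycle of $D$ passes through all core vertices, whereas after any reversal many do. Write $(a)_s=a(a-1)\cdots(a-s+1)$ and $g=((2k)!)^3=(k!\,(2k)_k)^3$.

\begin{lemma}\label{lem_old}
We have $c(D)\le(6+o(1))k^3g^2$, and every arc lies in at most $c(D)/(2k)$ cycles.
\end{lemma}

\begin{proof}
A cycle moves between core vertices in steps of two arcs. An \textit{$X$-step} passes through some $X_i$ and increases the index by one, and a \textit{$Y$-step} passes through some $Y_i$ and decreases it by one. The number of cycles with only one type of step is at most $2\sum_{s\le k+1}((k+1)_s(2k)_s)^3=O(k^7g)=o(g^2)$.

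Along any other cycle, the type changes an even number of times, and it can change only at a terminal. So it changes exactly twice. The cycle therefore consists of a path $P$ of $X$-steps from $t_i$ to $t_j$ and a path $Q$ of $Y$-steps from $t_j$ to $t_i$, where $i\ne j$. For both paths, the number of steps is congruent to $j-i$ modulo $3$. At most one of them contains the third terminal.

We count the choices for $P$. Let $m=k+1$ if the third terminal is allowed on $P$, and $m=k$ if it is forbidden. If $j=i+1$, the number of choices with $3s+1$ steps is
\[
(k)_s^2\,(m)_s\,(2k)_s^2\,(2k)_{s+1}.
\]
If $j=i+2$, the number of choices with $3s+2$ steps is
\[
(k)_s^2\,(m)_{s+1}\,(2k)_s\,(2k)_{s+1}^2.
\]
In each case, consecutive non-zero terms grow by a factor of at least $k^3$, so the sum over $s$ is asymptotic to its last non-zero term. Up to factors $1+o(1)$, the totals are
\[
\begin{array}{c|cc}
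 & m=k & m=k+1\\ \hline
j=i+1 & kg & k^2g\\
j=i+2 & g/k & k^3g.
\end{array}
\]
By symmetry, the same table counts the choices for $Q$. There are three choices of $i$, and two choices of a path on which the third terminal is forbidden. Hence $c(D)\le(6+o(1))(k^3+k^2)g^2$.

For the second statement, fix a core vertex $y$ and an adjacent set $X_i$ or $Y_i$. By symmetry, the $2k$ arcs between $y$ and this set lie in equally many cycles, and no cycle contains two of them.
\end{proof}

\begin{lemma}\label{lem_new}
If $1\le|R|\le k/10$, then at least $(0.4275-o(1))k^3g^2$ cycles of $D^R$ contain a reversed arc.
\end{lemma}

\begin{proof}
By symmetry, we may assume that an arc of $R$ joins a vertex $u\in A_0$ to a connector $x\in X_0\cup X_2$. In $D$, all arcs between $x$ and $A_0$ point the same way. For at least $0.9k$ vertices $w\in A_0$, the arc between $x$ and $w$ is not in $R$. Fix such a vertex $w$. Then $D^R$ contains one of the paths $u\to x\to w$ and $w\to x\to u$. We treat this path as a single object. Together with the other $k-1$ vertices of $A_0$, it forms a set $A_0^*$ of $k$ objects.

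Now arrange all core vertices cyclically according to the pattern
\[
t_1,\ (A_2',A_0^*,A_1')^k,\ t_2,\ (B_1',B_0',B_2')^k,
\]
where the exponent denotes repetition. This can be done in $(k!)^6$ ways. Between consecutive entries, insert distinct connectors other than $x$ from the appropriate sets. This takes $k+1$ connectors from each of $X_1$ and $Y_2$, and $k$ connectors from each of the other four sets. So the number of resulting cyclic sequences is
\[
(k!)^6\,(2k)_{k+1}^2\,(2k)_k^3\,(2k-1)_k=\frac{k^2g^2}{2}.
\]
Such a sequence is a cycle of $D^R$ unless it needs an arc of $R$, not incident with $x$, in its original direction. Given the order of the core vertices, the connector inserted in any one place is uniformly distributed over at least $2k-1$ vertices. Hence each arc of $R$ excludes at most a $1/(2k-1)$ fraction of the sequences, and a fraction of at least $0.95-o(1)$ remains.

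All these cycles contain the reversed arc between $u$ and $x$, and different vertices $w$ give different cycles. Since $0.9\cdot0.95/2=0.4275$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_main}:}
\begin{proof}
Let $1\le|R|\le n/200\le k/10$. By Lemma \ref{lem_old}, at least $0.95\,c(D)$ cycles of $D$ avoid $R$. Adding the cycles of Lemma \ref{lem_new} gives
\[
c(D^R)\ge\Big(0.95+\frac{0.4275}{6}-o(1)\Big)c(D)\ge1.02\cdot c(D)
\]
for all large $k$.
\end{proof}

\section{Counting weighted paths}

Throughout this section, $C$ is $(L,\rho)$-bounded, and all constants depend only on $L$ and $\rho$. We may assume that $n$ is large. Fix $z>1$ with $z\rho<1$.

In the next three lemmas, $C'$ is a principal submatrix of $C$ of order $N=n-k$, and $\kappa=k+1$. Its row and column sums are at most $L\kappa$ in absolute value, and the sum of all its entries is at most $L\kappa^2$ in absolute value.

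\begin{lemma}\label{lem_chain}
Consider a product of $t\ge1$ matrices, each equal to $C'/n$ or its transpose. Its entries are $O(\rho^t/n)$, its row and column sums are $O(\rho^t\kappa/n)$, and the sum of all its entries is $O(\rho^t\kappa^2/n)$.
\end{lemma}

\begin{proof}
This is clear for $t=1$. Each factor has norm at most $\rho$. It maps a standard basis vector to a vector of length at most $L/\sqrt n$, and the all-one vector to a vector of length at most $L\kappa/\sqrt n$. For $t\ge2$, use these bounds for the two outer factors, and the norm bound for the others.
\end{proof}

Taking $k=0$ shows that $\log\det(I-C/n)$ and $\log\Delta(C)$ are $O(1)$. In particular, if $C$ is real, then $\Gamma(C)$ lies between two positive constants.

\begin{lemma}\label{lem_crude}
For every complex $\theta$ with $|\theta|\le z$, we have $|\per(J+\theta C')|\le N!\,e^{O(\kappa+\sqrt n)}$.
\end{lemma}

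\begin{proof}
We may assume that $N\ge1$. Let $s_1\ge\dots\ge s_N$ be the singular values of $X=J+\theta C'$. Write $X=YZ^*$, where $Y^*Y=Z^*Z$ is the diagonal matrix of the $s_i$. For a standard complex Gaussian vector $\xi$, Wick's formula gives $\per X=\mathbb E\prod_i(Y\xi)_i\overline{(Z\xi)_i}$. By the AM--GM inequality,
\[
|\per X|\le N^{-N}\,\mathbb E\Big(\sum_is_i|\xi_i|^2\Big)^N
=\frac{N!}{N^N}\sum_{a_1+\dots+a_N=N}s_1^{a_1}\cdots s_N^{a_N}.
\]
Let $\Pi=I-J/N$. Then $\|C'-\Pi C'\Pi\|\le2L\kappa$ and $\|J+\theta\Pi C'\Pi\|\le n$, so $s_1\le s:=n+2zL\kappa$. Since $J$ has rank one, $s_{i+1}$ is at most the $i$-th singular value of $\theta C'$. Thus $s_2\le z\rho n$, and $\sum_{i\ge2}s_i\le zLn^{3/2}$ by the Cauchy--Schwarz inequality. It follows that
\[
|\per X|\le N!\Big(\frac sN\Big)^N\prod_{i\ge2}\Big(1-\frac{s_i}{s}\Big)^{-1}\le N!\,e^{s-N}e^{O(\sqrt n)}.\qedhere
\]
\end{proof}

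\begin{lemma}\label{lem_per}
There is a constant $K_0$ such that $|\per(J+C')/N!-\Delta(C)|\le K_0^{k+1}/n$.
\end{lemma}

\begin{proof}
For $k\ge\sqrt n$, this follows from Lemma \ref{lem_crude}. So let $k<\sqrt n$. We show that the error is then $O(\kappa^2/n)$.

Let $\sigma_m$ be the sum of the permanents of all $m\times m$ submatrices of $C'$. Then
\begin{equation}\label{eq_sigma}
\frac{\per(J+\theta C')}{N!}=\sum_{m=0}^N\frac{\sigma_m}{(N)_m}\theta^m.
\end{equation}
By Lemma \ref{lem_crude} and Cauchy's estimate, the $m$-th coefficient is at most $z^{-m}e^{O(\sqrt n)}$ in absolute value. So for a suitable $m_0=\Theta(\sqrt n)$, the terms with $m>m_0$ contribute $O(1/n)$ at $\theta=1$.

The number $m!\,\sigma_m$ is the sum of $\prod_{a=1}^mC'_{i(a)j(a)}$ over all pairs of injective maps $i,j$ from $[m]$ to the index set. The indicator that $i$ is injective equals the sum of the signs of all $\pi\in S_m$ with $i\circ\pi=i$, and similarly for $j$. Hence
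\[
\frac{\sigma_m}{n^m}=\frac1{m!}\sum_{\pi,\pi'\in S_m}\operatorname{sgn}(\pi\pi')\,\omega(\pi,\pi').
\]
Here the pair $(\pi,\pi')$ is viewed as a bipartite multigraph with edge set $[m]$, whose vertices are the cycles of $\pi$ and of $\pi'$. The number $\omega(\pi,\pi')$ is the sum, over all assignments of indices to these vertices, of the product of the corresponding entries of $C'/n$ over the edges. By the exponential formula,
\[
\sum_{m\ge0}\frac{\sigma_m}{n^m}\theta^m=\exp\Big(\sum_{m\ge1}b_m\theta^m\Big)
\]
as formal power series, where $b_m$ is the part of the expression for $\sigma_m/n^m$ that comes from connected multigraphs. Put $a_{2j}=\Tr[(CC^T/n^2)^j]/(2j)$, and $a_m=0$ for odd $m$. We claim that
\begin{equation}\label{eq_b}
\sum_{m\le m_0}|b_m-a_m|z^m=O(\kappa^2/n).
\end{equation}
There are three kinds of connected multigraphs.

\smallskip
\textit{Cycles.} A cycle of length $2j$ arises from $(2j-1)!$ pairs, all of positive sign. These contribute $\Tr[(C'C'^T/n^2)^j]/(2j)$ to $b_{2j}$. This trace is obtained from the trace for $C$ by inserting $2j$ coordinate projections. Removing one projection changes it by a sum of $k$ diagonal entries, each $O(\rho^{2j}/n)$ by the proof of Lemma \ref{lem_chain}. So the contribution is $a_{2j}+O(\rho^{2j}k/n)$.

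\smallskip
\textit{Paths.} A path with $m$ edges arises from at most $2\cdot m!$ pairs. By Lemma \ref{lem_chain}, these contribute $O(\rho^m\kappa^2/n)$ to $b_m$.

\smallskip
\textit{All others.} Suppose that there are $b\ge1$ vertices of degree at least three and $\ell$ leaves, and put $v=b+\ell$. These vertices cut the multigraph into $f$ chains whose inner vertices have degree two. We have $f\le m_0$, $v\le f+1$ and $3b\le2f$. Summing first over the indices of the vertices of degree at most two, Lemma \ref{lem_chain} gives
\[
|\omega(\pi,\pi')|\le K_1^f\rho^m\kappa^\ell n^{b-f}
\]
for a constant $K_1$.

To count such pairs, number and orient the chains, which can be done in $2^ff!$ ways. The resulting object is determined by a permutation of the $2f$ chain ends with $v$ cycles, the lengths of the chains, the side of the bipartition containing the first chain end, and the labels of the $m$ edges. At most $\binom{2f-1}{v-1}(2f)!/v!$ permutations of $2f$ points have $v$ cycles. So the number of pairs, divided by $m!$, is at most
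\[
\frac{2\cdot4^f(2f)!}{2^ff!\,v!}\binom{m-1}{f-1}\le2\cdot8^ff^{f-v}\binom{m-1}{f-1}.
\]
Note that $\sum_m\binom{m-1}{f-1}(z\rho)^m=(z\rho/(1-z\rho))^f$. Put $w=f-b$, so that $w\ge1$, $f\le3w$ and $\ell\le w+1$. For given $f,b,\ell$, the contribution to the left side of \eqref{eq_b} is then at most
\[
K_2^ff^{w-\ell}\kappa^\ell n^{-w}\le\kappa\Big(\frac{K_2^3(f+\kappa)}{n}\Big)^w
\]
for a constant $K_2\ge1$. For each $w$ there are $O(w^2)$ choices of $(f,\ell)$. We bound one factor $f+\kappa$ by $3w+\kappa$, and the other $w-1$ factors by $O(\sqrt n)$. The sum over $w\ge1$ is then $O(\kappa^2/n)$, which proves \eqref{eq_b}.

\smallskip
Write $\exp(\sum_ma_m\theta^m)=\sum_m\delta_m\theta^m$. Then $\sum_m\delta_m=\Delta(C)$. Since $a_m=O(\rho^m)$, we also have $\sum_m|\delta_m|z^m=O(1)$. The norm $\sum_m|x_m|z^m$ on power series is submultiplicative, and $\kappa^2/n=O(1)$, so \eqref{eq_b} implies
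\[
\sum_{m\le m_0}\Big|\frac{\sigma_m}{n^m}-\delta_m\Big|z^m=O(\kappa^2/n).
\]
Finally, $n^m/(N)_m=1+O(m(k+m)/n)$ for $m\le m_0$. Substituting into \eqref{eq_sigma} at $\theta=1$ gives $\Delta(C)+O(\kappa^2/n)$.
\end{proof}

We pass from permanents to paths by a determinant--permanent identity of the type found by Goulden and Jackson \cite{GJ}. Below, $W[S]$ is the principal submatrix of $W$ on $S$.\\

\noindent\textbf{Proof of Theorem \ref{thm_paths}:}
\begin{proof}
For a set $S$ containing $u$ and $v$, let
\[
d_S=\sum_QW(Q)\det(-W[S\setminus V(Q)]),
\]
where $Q$ ranges over the paths from $u$ to $v$ inside $S$, and $W(Q)$ is the weight of $Q$. Expanding a cofactor by permutations shows that
\[
d_S=\adj(-W[S])_{uv}\qquad\text{and}\qquad
\adj(I-W/n)_{uv}=\sum_{S\ni u,v}\frac{d_S}{n^{|S|-1}}.
\]
In particular, by Hadamard's inequality, $|d_S|\le D_s:=((L+1)\sqrt s)^s$ when $|S|=s$.

For every non-empty set $U'$, we have $\sum_{S'\subset U'}\det(-W[S'])\per(W[U'\setminus S'])=0$. Indeed, each cycle of a permutation of $U'$ can be assigned to the determinant with sign $-1$, or to the permanent with sign $+1$. Applying this to $U'=U\setminus V(Q)$ for each path $Q$, we obtain
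\[
h_U(u,v)=\sum_{\{u,v\}\subset S\subset U}d_S\per(W[U\setminus S]).
\]
Let $\bar d_s(U)$ be the mean of $d_S$ over the sets of size $s$ in this sum, or zero if there are none. The series $\sum_sD_sx^s/(s-2)!$ converges for every $x$. So Lemma \ref{lem_per} gives
\[
\frac{h_U(u,v)}{(|U|-2)!}=\Delta(C)\sum_{s\ge2}\frac{\bar d_s(U)}{(s-2)!}+O(K_0^r/n).
\]
A random $s$-subset of $[n]$ containing $u,v$ fails to lie in $U$ with probability $O(sr/n)$. Thus $\bar d_s(U)=\bar d_s([n])+O(D_ssr/n)$. Also, $(n-2)_{s-2}/n^{s-2}=1+O(s^2/n)$. Therefore
\[
\sum_{s\ge2}\frac{\bar d_s(U)}{(s-2)!}=n\cdot\adj(I-W/n)_{uv}+O((r+1)/n).
\]

It remains to estimate the adjugate. Let $G=(I-C/n)^{-1}$. The Sherman--Morrison formula gives
\[
\adj(I-W/n)=\det(I-C/n)\left[\Big(1-\frac{\vec1^{\,T}G\vec1}{n}\Big)G+\frac{GJG}{n}\right].
\]
By Lemma \ref{lem_chain}, all entries, row sums and column sums of $G-I$ are $O(1/n)$. Since $u\ne v$, the $(u,v)$ entry of the bracket is $1/n+O(1/n^2)$. Hence $n\cdot\adj(I-W/n)_{uv}=\det(I-C/n)+O(1/n)$, and the theorem follows.
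\end{proof}

\section{Proof of Theorem \ref{thm_exp}}

In this section, $D$ is an $\eta$-expander on $[n]$ with adjacency matrix $M$. We assume that $n$ is large, and all constants depend only on $\eta$. We first rescale $M$ so that Theorem \ref{thm_paths} applies.

\begin{lemma}\label{lem_scale}
There are positive numbers $\alpha_u,\beta_u=\Theta(1)$ such that the matrix $W_{uv}=\alpha_uM_{uv}\beta_v$ has all row and column sums equal to $n$. Moreover, $\|W-J\|\le\rho n$ for a constant $\rho<1$.
\end{lemma}

\begin{proof}
By \eqref{eq_exp}, $M$ has no $i\times j$ zero submatrix with $i,j\ge1$ and $i+j=n$. By the theorem of Sinkhorn and Knopp \cite{SK}, such a non-negative matrix can be made doubly stochastic by positive scalings of its rows and columns. This gives $\alpha$, $\beta$ and $W$.

Let $\alpha_{(i)}$ and $\beta_{(i)}$ be the $i$-th largest entries of $\alpha$ and $\beta$, and order the rows and columns accordingly. The first $i$ rows and the first $j$ columns of $W$ meet in a submatrix with sum at most $n\min(i,j)$. So \eqref{eq_exp} gives
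\[
\alpha_{(i)}\beta_{(j)}\le1/\eta\qquad\text{if }i+j\ge(1-\eta)n.
\]
Rows $i,\dots,n$ and columns $j,\dots,n$ meet in a submatrix with sum at least $n(n-i-j)$. So
\[
\alpha_{(i)}\beta_{(j)}\ge\eta/2\qquad\text{if }i+j\le(1-\eta/2)n.
\]
Let $h=\lceil n/2\rceil$. For $i\le h$, taking $j=\lfloor(1-\eta/2)n\rfloor-i$ shows that $\alpha_{(i')}\le2\eta^{-2}\alpha_{(i)}$ whenever $i'\ge i-\eta n/3$. Using this a bounded number of times, we get $\alpha_{(1)}=O(\alpha_{(h)})$, and similarly $\beta_{(1)}=O(\beta_{(h)})$. Thus $\alpha_{(1)}\beta_{(1)}=O(1)$, and we may normalize so that $\alpha_{(1)}=\beta_{(1)}=O(1)$. The row and column sums then force $\alpha_u,\beta_u\ge1/\alpha_{(1)}$ for all $u$.

For the norm, let $P=W/n$, and write $P(X,Y)$ for the sum of its entries in $X\times Y$. The number $\|P-J/n\|^2$ is the second largest eigenvalue of the symmetric stochastic matrix $PP^T$. By Cheeger's inequality \cite{SJ}, this eigenvalue is at most $1-\phi^2/2$ provided that $(PP^T)(X,X^c)\ge\phi|X|$ whenever $|X|\le n/2$. Given such a set $X$, put $x_v=P(X,\{v\})$ and $Y=\{v:x_v>1/2\}$. Then
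\[
(PP^T)(X,X^c)=\sum_vx_v(1-x_v)\ge\frac{P(X,Y^c)+P(X^c,Y)}2.
\]
Also, $P(X,Y^c)-P(X^c,Y)=|X|-|Y|$. If $|X|$ and $|Y|$ differ by at least $|X|/2$, the right side above is therefore at least $|X|/4$. Otherwise, all of $X,X^c,Y,Y^c$ have size at least $|X|/2$, and one of the pairs $(X,Y^c)$ and $(X^c,Y)$ has total size at least $n$. The right side is then $\Omega(|X|)$ by \eqref{eq_exp}. So we can take $\phi$ to be a positive constant.
\end{proof}

The next lemma determines the sign of the average effect of a reversal. Here $\|\cdot\|_F$ is the Frobenius norm.

\begin{lemma}\label{lem_der}
Let $C$ be a real $n\times n$ matrix with $\|C\|\le\rho n$, where $\rho<1$, and let $C_\theta=(1-\theta)C+\theta C^T$. Then
\[
\frac{d}{d\theta}\log\Gamma(C_\theta)\Big|_{\theta=0}\le-\frac{(1-\rho)^2}{16}\cdot\frac{\|C-C^T\|_F^2}{n^2}.
\]
\end{lemma}

\begin{proof}
Put $H=C/n$, $E=H^T-H$ and $G=(I-HH^T)^{-1}H$. The derivative equals
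\[
-\Tr[(I-H)^{-1}E]+\big(\Tr[GH]-\Tr[GH^T]\big).
\]
If $s_i$ are the singular values of $H$, then those of $G$ are $s_i/(1-s_i^2)$, in the same order. Von Neumann's trace inequality gives
\[
\Tr[GH]\le\sum_i\frac{s_i^2}{1-s_i^2}=\Tr[GH^T].
\]
So the term in parentheses is at most zero.

For the first term, write $I-H=S+E/2$, where $S=I-(H+H^T)/2$ has all its eigenvalues in $[1-\rho,2]$. The matrix $Z=S^{-1/2}(E/2)S^{-1/2}$ is skew-symmetric. Its eigenvalues $i\mu_j$ satisfy $|\mu_j|\le1/(1-\rho)$ and $\sum_j\mu_j^2=\|Z\|_F^2\ge\|E\|_F^2/16$. Therefore
\[
\Tr[(I-H)^{-1}E]=2\Tr[(I+Z)^{-1}Z]=2\sum_j\frac{\mu_j^2}{1+\mu_j^2}\ge\frac{(1-\rho)^2}{16}\|E\|_F^2.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_exp}:}
\begin{proof}
Let $p(u,v)$ be the number of directed paths from $u$ to $v$ in $D$. Reversing an arc $uv$ destroys $p(v,u)$ cycles and creates $p(u,v)-1$ cycles. Suppose for a contradiction that
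\begin{equation}\label{eq_stable}
p(u,v)-1-p(v,u)\ge0\qquad\text{for every arc }uv.
\end{equation}

We first show that the row and column scalings of Lemma \ref{lem_scale} must be nearly proportional. Put $\gamma_u=\sqrt{\alpha_u\beta_u}$, $\psi_u=\beta_u/\alpha_u$ and $\gamma(U)=\prod_{w\in U}\gamma_w^2$. A path of $D$ from $u$ to $v$ with vertex set $U$ has $W$-weight $\gamma(U)/(\beta_u\alpha_v)$. So Theorem \ref{thm_paths} gives
\[
p(u,v)=\beta_u\alpha_v\sum_{U\ni u,v}\frac{(|U|-2)!}{\gamma(U)}\Big(\Gamma(W-J)+O\big(K^{n-|U|}/n\big)\Big).
\]
The coefficients $(|U|-2)!/\gamma(U)$ of the sets of size $n-r$ add up to at most $e^{O(r)}/r!$ times the coefficient of $U=[n]$. Hence the error terms change the sum by a factor $1+O(1/n)$. The main term of the sum is symmetric in $u$ and $v$, so
\[
\frac{p(u,v)}{p(v,u)}=\frac{\psi_u}{\psi_v}\big(1+O(1/n)\big).
\]
By \eqref{eq_stable}, it follows that $\psi_v\le(1+O(1/n))\psi_u$ for every arc $uv$. By \eqref{eq_exp}, the out-neighborhood of a non-empty set $X$ is either all of $[n]$ or has more than $|X|+\eta n$ elements. So $D$ has bounded diameter, and $\psi_u/\psi_v=1+O(1/n)$ for all $u$ and $v$. Equivalently,
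\[
\gamma_uM_{uv}\gamma_v=(1+O(1/n))W_{uv}.
\]

Multiply all $\gamma_u$ by a common factor $1+O(1/n)$, so that the entries of the matrix $\widetilde W_{uv}=\gamma_uM_{uv}\gamma_v$ sum to exactly $n^2$. Put $C=\widetilde W-J$ and $C_\theta=(1-\theta)C+\theta C^T$. The entries of $\widetilde W-W$ are $O(1/n)$. So, after increasing $\rho$ slightly, there are constants $L$ and $\theta_0>0$ such that $C_\theta$ is $(L,\rho)$-bounded for all complex $\theta$ with $|\theta|\le\theta_0$.

Let $F(\theta)$ be the total weight of all cycles of length at least three with respect to the matrix $(1-\theta)M+\theta M^T$. This is a polynomial in $\theta$, and \eqref{eq_stable} gives
\begin{equation}\label{eq_F}
F'(0)=\sum_{uv\in E(D)}\big(p(u,v)-1-p(v,u)\big)\ge0.
\end{equation}
Scaling both the rows and the columns of this matrix by $\gamma$ yields $J+C_\theta$, and multiplies the weight of each cycle with vertex set $U$ by $\gamma(U)$. Thus, with $h_U$ now taken with respect to $J+C_\theta$,
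\[
F(\theta)=\sum_{|U|\ge3}\frac1{|U|\,\gamma(U)}\sum_{\substack{u,v\in U\\u\ne v}}(J+C_\theta)_{vu}\,h_U(u,v).
\]
The sum of $(J+C_\theta)_{vu}$ over distinct $u,v\in U$ is non-negative and does not depend on $\theta$. So the main terms in Theorem \ref{thm_paths} add up to $\Lambda\cdot\Gamma(C_\theta)$, where $\Lambda$ does not depend on $\theta$. The term $U=[n]$ shows that $\Lambda\ge(n-1)!/\gamma([n])$. The error terms add up to at most
\[
\frac1{\gamma([n])}\sum_{r=0}^{n-3}\binom nr(n-r)(n-r-2)!\,\frac{e^{O(r+1)}}n
\le\frac{\Lambda}{n}\sum_{r\ge0}\frac{(r+2)e^{O(r+1)}}{r!}=O(\Lambda/n).
\]
Hence $F(\theta)/\Lambda=\Gamma(C_\theta)+O(1/n)$ uniformly on the disc $|\theta|\le\theta_0$. Both functions are analytic there, so Cauchy's estimate gives
\[
\frac{F'(0)}\Lambda=\Gamma(C)\cdot\frac d{d\theta}\log\Gamma(C_\theta)\Big|_{\theta=0}+O(1/n).
\]
Since $D$ has no loops or $2$-cycles, $\|C-C^T\|_F^2=2\sum_{u,v}\widetilde W_{uv}^2\ge2n^2$. Also, $\Gamma(C)$ is at least a positive constant. By Lemma \ref{lem_der}, we conclude that $F'(0)<0$ for large $n$, which contradicts \eqref{eq_F}.
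\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor_tour}:}
\begin{proof}
We may assume that $\varepsilon\le1$. Put $\delta=\varepsilon/12$ and $\eta=\delta^2/3$. We check \eqref{eq_exp}. Let $|X|+|Y|\ge(1-\eta)n$. Reversing all arcs if necessary, we may assume that $|X|\le|Y|$.

If $|X\cap Y|\ge\delta n$, then $e(X,Y)\ge\binom{|X\cap Y|}2\ge\eta n^2$. Otherwise $|X|\le2n/3$, and at most $(\eta+\delta)n$ vertices lie outside $X\cup Y$. In that case,
\[
e(X,Y)\ge\varepsilon|X|n/3-(\eta+\delta)n|X|\ge\eta n|X|.
\]
So Theorem \ref{thm_exp} applies.

Finally, suppose that the minimum semidegree is at least $(1/4+\varepsilon)n$. If $|X|\le n/2$, then at least $(1/4+\varepsilon)n|X|-|X|^2/2\ge\varepsilon n|X|$ arcs leave $X$, and at least that many enter it. So the hypothesis on cuts is satisfied.
\end{proof}

We end with two questions. By Corollary \ref{cor_tour}, a large tournament violating Conjecture \ref{conj} must have a cut across which almost all arcs point the same way. Our construction relies on large independent sets, and does not seem to adapt to tournaments.

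\begin{question}
Does every non-transitive tournament have an arc whose reversal decreases the number of directed cycles?
\end{question}

The graphs in Theorem \ref{thm_main} also rely on large degrees, which make the longest cycles dominate the count.

\begin{question}
Does Conjecture \ref{conj} hold for oriented graphs in which all in-degrees and out-degrees are at most two?
\end{question}

\end{document}
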